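\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\Dm}{\overline{D}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[The P\'olya-Carlson dichotomy in positive density]{The P\'olya-Carlson dichotomy with an exceptional set of positive density}
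\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(z)=\sum a_nz^n$ converge in the unit disk. Suppose that, outside a set $S$ of indices of maximal density $D<1$, the $a_n$ lie in a number field of degree $d$ and have height $o(n)$. We prove that either $a_n$ is given for large $n\notin S$ by rational functions of $n$ along arithmetic progressions, or $f$ has a singularity on every arc longer than a bound depending only on $d$ and $D$. The bound is less than $2\pi$ and is $O(\sqrt{dD\log(2/D)})$. We obtain the optimal bound $2\pi D$ for rigid sets, such as periodic sets and Bohr sets, and almost surely for random sets. For every $S$ we prove a finiteness theorem on all arcs longer than $2\pi D$. As an application, we determine all exceptional sets for which the criterion of Bell, Gunn, Nguyen, and Saunders is valid. Their bound $o(n/\log n)$ can be replaced by $O(n/\log n)$, and this is optimal.
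\end{abstract}

\maketitle

\section{A criterion with an exceptional set of positive density}\label{sec:intro}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and we regard number fields as subfields of $\C$. The least positive integer whose product with $\alpha\in\Qbar$ is an algebraic integer is written $\den(\alpha)$.

By the theorem of P\'olya and Carlson \cite{Car}, an irrational series with integer coefficients and radius of convergence $1$ cannot be continued across any arc of the unit circle. Bell, Gunn, Nguyen, and Saunders showed that the arithmetic hypothesis may be dropped on a thin set of indices.

\begin{theorem}[{\cite[Theorem~1.2]{BGNS}}]\label{thm:BGNS}
Assume that $S\subseteq\N$ satisfies $|S\cap[1,n]|=o(n/\log n)$. Let $f(z)=\sum a_nz^n$ have coefficients in a number field $K$. Assume that all conjugates of $f$ converge in the open unit disk and that
\begin{equation}\label{eq:lcm}
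\lcm\{\den(a_k):\ k\leq n,\ k\notin S\}=e^{o(n)}.
\end{equation}
If the unit circle is not a natural boundary of $f$, then $a_n=b_n$ for all $n\in\N\setminus S$, where $\sum b_nz^n\in K[[z]]$ is a rational function with poles only at roots of unity.
\end{theorem}

Our aim is to allow sets $S$ of positive density. For such sets one cannot expect a natural boundary, and the gap theorem of Fabry and P\'olya indicates what should replace it. The \emph{maximal density} of $S\subseteq\N_0$ is
$$\Dm(S)=\limsup_{\theta\to0^+}\ \limsup_{x\to\infty}\frac{|S\cap(x,(1+\theta)x]|}{\theta x}.$$
It equals the natural density when the latter exists. Unless stated otherwise, an \emph{arc} is a non-empty open arc $I$ of the unit circle, and its \emph{measure} $|I|$ is its length divided by $2\pi$. A power series is \emph{regular on $I$} if it converges in the open unit disk and continues analytically to a neighbourhood of each point of $I$. The gap theorem (see \cite{Pol29,Ere}) says that a series with radius of convergence $1$ whose coefficients \emph{vanish} outside $S$ is regular on no arc of measure greater than $\Dm(S)$. We replace the vanishing by a bound on the absolute logarithmic Weil height $h$.

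\begin{definition}
Let $f(z)=\sum a_nz^n\in\C[[z]]$ and $S\subseteq\N_0$.
\begin{itemize}
\item[(a)] For a number field $K$, we call $f$ \emph{$K$-arithmetic outside $S$} if $a_n\in K$ for $n\notin S$ and $h(a_n)=o(n)$ as $n\to\infty$ outside $S$.
\item[(b)] A sequence is \emph{negligible} if it is $O(e^{-\kappa n})$ for some $\kappa>0$. We say that $f$ is \emph{of rational type} if $a_n-R(n)$ is negligible for some
$$R(n)=R_1(n)\beta_1^n+\cdots+R_s(n)\beta_s^n,$$
where $s\geq0$, the $R_i$ lie in $\Qbar(x)$, and the $\beta_i$ are roots of unity.
\item[(c)] The set $S$ is \emph{rigid} if its intersection with every arithmetic progression has a natural density and $\inf_{t\in\N}\Dm(S\triangle(S+t))=0$.
\end{itemize}
\end{definition}

The sequences $R(n)$ are those given by a rational function on each residue class to some modulus. Examples of rigid sets are the sets of density zero, the periodic sets, the Bohr sets $\{n:\ u\leq\{n\alpha\}<v\}$, and the set of non-squarefree integers. Here is our main result.

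\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree $d$, and let $\Dm(S)\leq D<1$. Let $f(z)=\sum a_nz^n$ be $K$-arithmetic outside $S$ and regular on an arc $I$. Assume one of the following:
\begin{itemize}
\item[(a)] $|I|>C\sqrt{dD\log(2/D)}$, where $C$ is an absolute constant and the right-hand side is read as $0$ when $D=0$;
\item[(b)] $|I|>1-\varepsilon(d,D)$, where $\varepsilon(d,D)>0$ depends only on $d$ and $D$;
\item[(c)] $|I|>D$ and $S$ is rigid.
\end{itemize}
Then $f$ is of rational type, and $a_n=R(n)$ for all sufficiently large $n\notin S$.
\end{theorem}

\begin{remark}
The series in Theorem~\ref{thm:BGNS} are $K$-arithmetic outside $S$, so they fall under the case $D=0$. In Theorem~\ref{thm:main} the $a_n$ with $n\in S$ may be transcendental. The thresholds depend neither on $f$ nor on how far beyond $I$ the continuation reaches. The example $\log(1+z)$ shows that the $R_i$ need not be polynomials.
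\end{remark}

The second result shows that the threshold in (c) is optimal, and that it is also the critical one for sets that are not rigid.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{itemize}
\item[(a)] Let $S\subseteq\N_0$ be arbitrary, let $[K:\Q]=d$, and let $|I|\geq\Dm(S)+2\gamma$ with $\gamma>0$. Let $M\geq Cd\gamma^{-2}\log(d/\gamma)$, where $C$ is an absolute constant. Suppose that the series $f_i(z)=\sum a_{i,n}z^n$, $1\leq i\leq M$, are $K$-arithmetic outside $S$ and regular on $I$. Then there are $P_1,\ldots,P_M\in K[x]$, not all zero, such that $\sum_iP_i(n)a_{i,n}$ is negligible and vanishes for all large $n\notin S$.
\item[(b)] Suppose that $S$ has natural density $D$ and that $|I|\leq D$. Then every complex sequence $(a_n)_{n\notin S}$ with $|a_n|\leq e^{o(n)}$ can be completed to the coefficient sequence of a series regular on $I$.
\item[(c)] Let $0<D<1$, and put each $n$ into $S$ independently with probability $D$. Almost surely, for every number field $K$ and every arc $I$ with $|I|>D$, every series that is $K$-arithmetic outside $S$ and regular on $I$ is of rational type.
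\end{itemize}
\end{theorem}

\begin{remark}
By part (b), the conclusion of Theorem~\ref{thm:main} fails on arcs of measure $D$ for \emph{every} set of density $D\in(0,1)$, since uncountably many sequences of zeros and ones can be prescribed outside $S$. The factor $\gamma^{-2}$ in part (a) is also necessary. Indeed, the periodic rational sequences with period at most $k$ span a space of dimension $\gg k^2$, and their generating series are regular on the arc from $1$ to $e^{2\pi i/k}$.
\end{remark}

\begin{remark}
We expect Theorem~\ref{thm:main}(c) to hold without rigidity, but we have not proved this. For a general set $S$ and an arc with $|I|>\Dm(S)$ that satisfies neither (a) nor (b) of Theorem~\ref{thm:main}, we obtain only the finiteness statement of Theorem~\ref{thm:threshold}(a).
\end{remark}

In \cite[Remark~1.4]{BGNS} it is left open whether the bound $o(n/\log n)$ in Theorem~\ref{thm:BGNS} can be improved, and a counterexample with $O(n\log\log n/\log n)$ exceptions is given. Theorem~\ref{thm:admissible} below characterizes the sets $S$ for which that criterion holds. It has the following consequence.

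\begin{corollary}\label{cor:count}
Theorem~\ref{thm:BGNS} is true whenever $|S\cap[1,n]|=O(n/\log n)$. For every positive function $\omega(n)\to\infty$, it is false for some $S$ with $|S\cap[1,n]|\leq\omega(n)n/\log n$ for all large $n$.
\end{corollary}

The closest earlier results are in \cite{BGNS} and in the paper of Bell, Nguyen, and Zannier \cite{BNZ}, which allows exceptional sets of density zero when $f$ is D-finite. Baril Boudreau, Holmes, and Nguyen \cite{BHN} obtain a dichotomy for perturbations of rational functions by sequences that are quasi-polynomial outside periodic sets of arbitrarily small density.

Our proof of Theorem~\ref{thm:main}(a) takes the auxiliary polynomial from \cite[Lemma~3.1]{BNZ} and the patching of polynomial-exponential sequences from \cite[Section~3]{BGNS}. We apply them on windows $[N,N+o(N)]$, where the decay of the Hankel determinants depends only on $|I|$. The auxiliary polynomials may now have a positive proportion of unwanted zeros. We remove these by combining the gap theorem with the equidistribution of Galois-stable sets of roots of unity.

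The exact threshold needs a different argument, because a polynomial vanishing on a positive proportion of a window is exponentially large. We remove $S$ with a trigonometric product instead, as is done for residue classes in \cite{BHN}, and we use this product only in the analytic estimate. This leads to Theorem~\ref{thm:threshold}(a) by an extrapolation in the style of Schneider's method (compare \cite{Wal}). The result is an analogue for sequences of the arithmetic holonomy bounds of Calegari, Dimitrov, and Tang \cite{CDT}. We then apply it to powers and to shifts of $(a_n)$.

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:proofs} proves Theorems~\ref{thm:main} and~\ref{thm:threshold}, and Section~\ref{sec:app} contains the application to Theorem~\ref{thm:BGNS}.

\section{Preliminary results}\label{sec:prelim}

We put $\e(t)=e^{2\pi it}$ and $\Theta=z\,\frac{d}{dz}$. For a polynomial $u$, we let $\Vert u\Vert$ be the sum of the moduli of its coefficients. If $f=\sum a_nz^n$ is regular on $I$, then so is $P(\Theta)f=\sum P(n)a_nz^n$ for every polynomial $P$.

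\subsection{Heights and densities}
Let $[K:\Q]=d$. For $\alpha\in K^*$ and every embedding $\sigma:K\to\C$ we have
\begin{gather*}
\den(\alpha)\leq e^{dh(\alpha)},\qquad e^{-dh(\alpha)}\leq|\sigma(\alpha)|\leq e^{dh(\alpha)},\\
h(\alpha)\leq\log\den(\alpha)+\max_\sigma\log^+|\sigma(\alpha)|.
\end{gather*}
In particular, a negligible sequence vanishes eventually along any set on which it lies in a fixed number field and has height $o(n)$. Since $h(R(n))=O(\log n)$, the last assertion of Theorem~\ref{thm:main} follows once $f$ is known to be of rational type.

We use Siegel's lemma in the following form \cite[Chapter~I]{Lan}. Consider at most $L$ homogeneous linear equations in $L'\geq2L$ unknowns, with coefficients in $\cO_K$ whose conjugates have modulus at most $A\geq1$. Then there is a non-zero solution in $\cO_K$ whose conjugates have modulus at most $C_KL'A$.

The function $\Dm$ is monotone, subadditive, and invariant under translation.

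\begin{lemma}[P\'olya]\label{lem:superset}
If $\Dm(S)<D'\leq1$, then $S$ is contained in a subset of $\N_0$ of natural density $D'$.
\end{lemma}
\begin{proof}
Let $\theta$ tend to $0$ slowly in the definition of $\Dm(S)$. This divides all large integers into consecutive intervals in each of which $S$ has proportion at most $D'$, and whose lengths tend to infinity and are $o(x)$ at position $x$. Add points to each interval until the proportion is $D'+o(1)$.
\end{proof}

\begin{lemma}\label{lem:trig}
Let $X\subseteq\N_0$ have natural density $D$, and fix $\theta>0$. Let $W\subseteq\N_0$ be an interval of $\ell$ integers containing $n$, where $\theta n\leq\ell\leq n$. There is a finite sum $\Phi(x)=\sum_\nu c_\nu\e(\nu x)$, with real frequencies $\nu$, such that $\Phi(n)=1$, $\Phi$ vanishes on $(X\cap W)\setminus\{n\}$, and
$$\max|\nu|\leq D/2+o(1),\qquad \sum_\nu|c_\nu|\leq e^{o(n)}.$$
The estimates are uniform in $W$ as $n\to\infty$.
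\end{lemma}
\begin{proof}
Put $Y=(X\cap W)\setminus\{n\}$ and
$$\Phi(x)=\prod_{s\in Y}\frac{\sin(\pi(x-s)/\ell)}{\sin(\pi(n-s)/\ell)}.$$
There are at most $\ell$ frequencies, and they satisfy $|\nu|\leq|Y|/(2\ell)$. It therefore suffices to prove $|\Phi|\leq e^{o(n)}$ on $\R$.

Let $\phi(t)=\log|2\sin\pi t|$, $\phi_B=\max(\phi,-B)$, and $\epsilon_B=\int_0^1\phi_B$. Since $\int_0^1\phi=0$, we have $\epsilon_B\geq0$ and $\epsilon_B\to0$ as $B\to\infty$. Each subinterval $W'$ of $W$ contains $D|W'|+o(n)$ points of $Y$. As $\phi_B$ is continuous and periodic, it follows that
$$\sum_{s\in Y}\phi_B((x-s)/\ell)=D\epsilon_B\ell+o(n)$$
uniformly for $x\in\R$. Also $\phi_B-\phi$ is non-negative, symmetric about $1/2$, and non-increasing on $(0,1/2]$, so
$$\sum_{s\in Y}(\phi_B-\phi)((n-s)/\ell)\leq\sum_{0<j<\ell}(\phi_B-\phi)(j/\ell)\leq2\epsilon_B\ell.$$
Hence $\log|\Phi(x)|\leq2\epsilon_B\ell+o(n)$, and $B$ is arbitrary.
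\end{proof}

\subsection{A quantitative gap theorem}
For $J\subseteq\C$, let $J(\rho)$ be the closed $\rho$-neighbourhood of $J$.

\begin{lemma}\label{lem:cheb}
There is an absolute constant $c\in(0,1)$ with the following property. Let $0<\gamma\leq1/2$ and $\rho=c\gamma^4$, and let $J'$ be a closed arc of measure $1-\gamma$. For each $\ell\geq0$ there is a monic polynomial $v_\ell$ of degree $\ell$ with $\Vert v_\ell\Vert\leq2^\ell$ and $|v_\ell|\leq2e^{-\gamma^2\ell}$ on $J'(2\rho)$.
\end{lemma}
\begin{proof}
After a rotation, $J'$ is centred at $-1$. Let $\kappa=\cos(\pi\gamma/2)$, so that $2^{-1/2}\leq\kappa\leq e^{-\pi^2\gamma^2/8}$. Put $v_0=1$, and for $\ell\geq1$ put
$$v_\ell(x)=2\kappa^\ell x^{\ell/2}T_\ell(y),\qquad y=\frac{x^{1/2}+x^{-1/2}}{2\kappa},$$
where $T_\ell$ is the Chebyshev polynomial. This is a monic polynomial of degree $\ell$ with all zeros on $J'$, so $\Vert v_\ell\Vert\leq2^\ell$. For $x\in J'(2\rho)$ the point $y$ is within $O(\rho)$ of $[-1,1]$. Thus
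$$|T_\ell(y)|\leq\max_\pm\bigl|y\pm\sqrt{y^2-1}\bigr|^\ell\leq e^{O(\sqrt\rho\,\ell)}.$$
Since $\pi^2/8>1$, a small enough $c$ gives the stated bound.
\end{proof}

From now on $\rho$ always denotes $c\gamma^4$. Given an arc $I$, we let $J$ be the closed arc $\{x:\ |x|=1,\ 1/x\notin I\}$, which has measure $1-|I|$. We take $J'$ in Lemma~\ref{lem:cheb} to have the same centre as $J$.

\begin{lemma}\label{lem:contour}
Let $f=\sum a_nz^n$ be regular on $I$, and let $0<\gamma\leq1/2$. There is $\theta_0\in(0,1/2]$ such that, for $\ell\leq2\theta_0N$, for every polynomial $u=\sum_{t=0}^\ell u_tx^t$, and for every $j\geq0$,
$$\Bigl|\sum_{t=0}^\ell u_t\binom tj a_{N+t}\Bigr|\leq e^{o(N)}(2/\rho)^j\Bigl(\max_{J(2\rho)}|u|+6^{-\ell}\Vert u\Vert\Bigr).$$
The term $o(N)$ is independent of $\ell$, $u$, and $j$.
\end{lemma}
\begin{proof}
The sum equals
$$\frac1{2\pi i}\oint f(1/x)\,x^{N-1}\,\frac{x^ju^{(j)}(x)}{j!}\,dx,$$
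taken over a large circle. The function $f(1/x)$ is holomorphic near $\{|x|\geq1\}\setminus J$. Hence there is $r<1$ such that, for every small $\epsilon>0$, the circle can be deformed into a contour with two parts. The first consists of an arc of $|x|=1+\epsilon$ and two radial segments, all contained in $J(\rho)$. The second is an arc of $|x|=r$.

On the first part, $|x|^N\leq(1+\epsilon)^N$, and Cauchy's estimate bounds $|x^ju^{(j)}(x)/j!|$ by $(2/\rho)^j\max_{J(2\rho)}|u|$. On the second part, $|x^{N+j}u^{(j)}(x)/j!|\leq r^N2^\ell\Vert u\Vert$. This is at most $6^{-\ell}\Vert u\Vert$ if $12^{2\theta_0}r\leq1$. As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

The next proposition recovers $a_n$, up to a small error, from the preceding coefficients with index outside $S$.

\begin{proposition}\label{prop:predict}
Let $0<\gamma\leq1/2$ and $\Dm(S)+\gamma<|I|$. Consider finitely many series regular on $I$. Let $\theta_0$ be valid for all of them in Lemma~\ref{lem:contour}, and fix $\theta\in(0,\theta_0)$. For large $n$ and $\theta n\leq\ell\leq\theta_0n$ there are $u_0,\ldots,u_\ell\in\C$ such that:
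\begin{itemize}
\item[(i)] $u_\ell=1$, and $u_t=0$ whenever $t<\ell$ and $n-\ell+t\in S$;
\item[(ii)] each of the given series $\sum a_kz^k$ satisfies, uniformly in $\ell$ and $j\geq0$,
$$\Bigl|\sum_{t=0}^\ell u_t\binom tj a_{n-\ell+t}\Bigr|\leq(2/\rho)^je^{-\gamma^2\ell+o(n)}.$$
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:superset}, $S$ lies in a set $X$ of density $D'$ with $D'+\gamma<|I|$. Take $\Phi$ from Lemma~\ref{lem:trig} with $W=[n-\ell,n]$. Write $v_\ell=\sum v_{\ell,t}x^t$ and put $u_t=\Phi(n-\ell+t)v_{\ell,t}$. Then (i) holds, $\Vert u\Vert\leq2^\ell e^{o(n)}$, and
$$u(x)=\sum_\nu c_\nu\,\e(\nu(n-\ell))\,v_\ell(\e(\nu)x).$$
For large $n$ we have $1-|I|+2|\nu|\leq1-\gamma$, so $\e(\nu)J\subseteq J'$. Consequently $|u|\leq e^{-\gamma^2\ell+o(n)}$ on $J(2\rho)$. Now apply Lemma~\ref{lem:contour} with $N=n-\ell\geq n/2$.
\end{proof}

Taking $j=0$ and $\ell=\lfloor\theta_0n\rfloor$, we recover the gap theorem.

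\begin{corollary}[Fabry, P\'olya]\label{cor:fabry}
Suppose that $\sum a_nz^n$ is regular on an arc of measure greater than $\Dm(S)$ and that $a_n=0$ for all large $n\notin S$. Then $(a_n)$ is negligible.
\end{corollary}

\subsection{Polynomial-exponential sequences and roots of unity}
Consider an expression $E(x)=\sum_{i=1}^sQ_i(x)\beta_i^x$ with distinct $\beta_i\in\Qbar^*$ and non-zero $Q_i\in\Qbar[x]$. Following \cite{BGNS}, we call the $\beta_i$ its \emph{characteristic roots} and $r=\sum(1+\deg Q_i)$ its \emph{rank}. Multiplication by a non-zero polynomial of degree $k$ changes the rank to $r+ks$. An expression of rank at most $r$ that vanishes at $r$ consecutive integers is the zero expression; see \cite[Section~2.3]{BGNS}.

\begin{lemma}\label{lem:hankel}
Let $m\in\N$ and $b_0,\ldots,b_{20m}\in\Qbar$. Suppose that $\det(b_{i+j})_{0\leq i,j\leq n}=0$ for $m\leq n\leq10m$. Then there is an expression $E$ of rank at most $m$ with $b_t=E(t)$ for $m\leq t\leq10m$.
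\end{lemma}
\begin{proof}
By \cite[Corollary~2.2]{BNZ}, we have $\sum b_tz^t=P(z)/Q(z)+O(z^{10m+1})$ with $P,Q\in\Qbar[z]$, $\deg P<m$, $\deg Q\leq m$, and $Q(0)\neq0$. Expand $P/Q$ in partial fractions.
\end{proof}

The last lemma is a version of the discriminant argument for equidistribution; compare \cite{Bil}.

\begin{lemma}\label{lem:equi}
Let $[K:\Q]=d$ and $0<\delta\leq1/2$. Let $\cB$ be a $\Gal(\Qbar/K)$-stable set of $s\leq2/\delta$ roots of unity. An arc of measure $\lambda\geq\delta$ contains
$$O\Bigl(\lambda/\delta+\sqrt{d\delta^{-1}\log(1/\delta)}\Bigr)$$
elements of $\cB$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Extend each embedding $\sigma$ of $K$ to $\Qbar$, the inclusion being extended by the identity. Put $p_j=\sum_{\beta\in\cB}\beta^j$ and $\Delta=\prod_{\beta\neq\beta'}(\beta-\beta')\in\cO_K\setminus\{0\}$. Let $t=1-\delta$. Since $|1-tw|\geq\sqrt t\,|1-w|$ for $|w|=1$, we have
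$$\sum_{j\geq1}\frac{t^j|\sigma(p_j)|^2}{j}=-\sum_{\beta,\beta'}\log|1-t\sigma(\beta/\beta')|\leq s\log\frac1\delta+\frac{s^2}2\log\frac1t-\log|\sigma(\Delta)|.$$
We sum over $\sigma$ and use $|\Norm_{K/\Q}\Delta|\geq1$. As $t^j\geq1/4$ for $j\leq1/\delta$, this gives
$$\sum_{j\leq1/\delta}|p_j|^2/j\ll d\delta^{-1}\log(1/\delta).$$
Let $H=\lfloor1/\lambda\rfloor$. The Fej\'er kernel $\sum_{|j|<H}(1-|j|/H)\e(jx)$ is non-negative, and it is at least $4H/\pi^2$ for $|x|\leq\lambda/2$. Centre it on the given arc and sum over $\cB$. The number of elements in the arc is then
$$\ll\frac1H\Bigl(s+\sum_{1\leq j<H}|p_j|\Bigr)\ll\lambda s+\Bigl(\sum_{1\leq j<H}|p_j|^2/j\Bigr)^{1/2}.\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:threshold}}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Put $\lambda=|I|$ and $\gamma=\lambda/2$. We show that there are absolute constants $c_0,c_1\in(0,1/4)$ such that $f$ is of rational type whenever some $\delta$ satisfies
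\begin{equation}\label{eq:delta}
0<\delta\leq c_0,\qquad d\delta\log(1/\delta)\leq c_0\lambda^2,\qquad \Dm(S)\leq c_1\delta/50.
\end{equation}
This suffices. For $D=0$ any small $\delta$ will do. For $D>0$ we take $\delta=50D/c_1$, which satisfies \eqref{eq:delta} when $C$ is large because $\lambda\leq1$.

Write $\eta=\delta\log(1/\delta)$. By \eqref{eq:delta} we have $\delta\leq\gamma$, so $\log(2/\rho)=O(\log(1/\delta))$. In this subsection the constants in $O(\cdot)$ are absolute, and $N$ is large in terms of all the data.

Fix a set $X\supseteq S$ of density $D'=c_1\delta/45$. Let $\psi(N)$ be the maximum of the term $o(N)$ in Lemma~\ref{lem:contour} and of the three numbers
$$\log N,\qquad\max_{n\in[N,2N]\setminus S}h(a_n),\qquad\max_{0\leq x\leq2N}\bigl||X\cap[0,x]|-D'x\bigr|.$$
Then $\psi(N)=o(N)$. Let $m_N$ be the integer part of an increasing concave majorant of $\sqrt{N\psi(N)}$ that is $o(N)$. For large $N$ we then have
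$$m_N=o(N),\qquad\psi(N)=o(m_N),\qquad0\leq m_{N+1}-m_N\leq1.$$
We abbreviate $m=m_N$, $k=\lfloor\delta m\rfloor$, and $k_1=\lfloor c_1\delta m\rfloor$. The interval $V_N=[N,N+20m]$ contains at most $20D'm+o(m)\leq k_1/2$ points of $S$. We also put $W_N=[N+m,N+10m]$. All these intervals are intervals of integers.

\medskip
\emph{Step 1: an auxiliary polynomial.}
Let $B=\lceil(20em/k)^k\rceil$. Then $\sum_{j\leq k}\binom{20m}j\leq B$ and $B=e^{O(\eta m)}$. The $B^{2(k_1+1)}$ polynomials
$$\sum_{j=0}^{k_1}\alpha_j\binom{x-N}j,\qquad\alpha_j\in\Z,\quad0\leq\alpha_j<B^2,$$
take integer values in $[0,B^3)$ on $V_N$. Sort them by their values at the points of $V_N\cap S$ and by their values modulo $\den(a_n)$ at the points $n\in V_N\setminus S$. There are at most $B^{3k_1/2}e^{o(m^2)}$ classes. Since $k_1\log B$ is at least a fixed positive multiple of $m^2$, two polynomials fall in the same class. Their difference $P_N\neq0$ has degree at most $k_1$ and vanishes on $V_N\cap S$. For all $n\in V_N$ it satisfies $|P_N(n)|\leq B^3$ and $P_N(n)a_n\in\cO_K$.

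\medskip
\emph{Step 2: Hankel determinants.}
Fix $0\leq i\leq k$. Put $Q(x)=\binom{x-N}iP_N(x)$ and $b_t=Q(N+t)a_{N+t}$ for $0\leq t\leq20m$. The $b_t$ lie in $\cO_K$, and their conjugates have modulus at most $e^{O(\eta m)}$. The coefficients of $Q$ in the basis $\binom{x-N}j$, $j\leq2k$, are finite differences of its values, so they have modulus at most $4^kB^4$.

Define the linear form $\Lambda(\sum u_tx^t)=\sum u_tb_t$. Since $J\subseteq J'$ and $m=o(N)$, Lemmas~\ref{lem:cheb} and~\ref{lem:contour} give
$$|\Lambda(v_pv_q)|\leq e^{O(\eta m)-\gamma^2(p+q)}\qquad(0\leq p,q\leq10m).$$
As $v_p$ is monic of degree $p$, row and column operations show that
$$\Delta_n:=\det(b_{p+q})_{0\leq p,q\leq n}=\det(\Lambda(v_pv_q))_{0\leq p,q\leq n}.$$
We use the second expression at the given embedding of $K$ and the first at the other embeddings. For $m\leq n\leq10m$ we obtain
$$|\Norm_{K/\Q}\Delta_n|\leq\exp\bigl((n+1)(O(d\eta m)-\gamma^2n)\bigr).$$
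This is less than $1$ if $c_0$ is small enough, and so $\Delta_n=0$. By Lemma~\ref{lem:hankel}, the sequence $\binom{n-N}iP_N(n)a_n$ is given on $W_N$ by an expression $E_{N,i}(n)$ of rank at most $m$.

\medskip
\emph{Step 3: patching.}
Let $E_N=E_{N,0}$ have rank $r$ and $s$ characteristic roots. We claim that
\begin{equation}\label{eq:rks}
r+ks\leq m.
\end{equation}
Suppose inductively that $r+(i-1)s\leq m$, where $1\leq i\leq k$. Then $\binom{x-N}iE_N$ has rank $r+is\leq2m$, and it agrees with $E_{N,i}$ at $9m+1$ consecutive integers. The two expressions are therefore equal, and $r+is\leq m$. This proves \eqref{eq:rks}.

Both $P_N$ and $P_{N+1}$ have degree at most $k$. By \eqref{eq:rks} for $N$ and for $N+1$, the expressions $P_{N+1}E_N$ and $P_NE_{N+1}$ have rank at most $m+1$. They agree on $W_N\cap W_{N+1}$, which has at least $9m-1$ elements, so they are equal. Hence
$$R(x):=\frac{E_N(x)}{P_N(x)}=\sum_{i=1}^sR_i(x)\beta_i^x,\qquad R_i\in\Qbar(x)^*,$$
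does not depend on $N$ when $N$ is large. Moreover $s\leq m/k\leq2/\delta$.

Let $Z$ consist of $S$ and of all $n$ at which $a_n=R(n)$ fails. Every point of $Z\cap W_N$ is a zero of $P_N$, so $|Z\cap W_N|\leq k_1$. The lengths of the $W_N$ tend to infinity and are $o(N)$, and their left endpoints advance by $1$ or $2$ at each step. Thus any interval $(x,(1+\theta)x]$ is covered, up to $o(x)$ points, by disjoint intervals $W_N$ contained in it. It follows that
\begin{equation}\label{eq:Z}
\Dm(Z)\leq c_1\delta.
\end{equation}

\medskip
\emph{Step 4: the $\beta_i$ are roots of unity.}
The set $W_N\setminus Z$ contains a run of at least $8m/(k+1)\geq s$ consecutive integers. So for infinitely many $n$, none of $n,\ldots,n+s-1$ is in $S$ and
$$a_{n+t}=\sum_{i=1}^sR_i(n+t)\beta_i^t\cdot\beta_i^n\qquad(0\leq t<s).$$
The matrix $(R_i(x+t)\beta_i^t)_{t,i}$ is invertible over $\Qbar(x)$. Indeed, after its $i$th column is divided by $R_i(x)$, it tends to a Vandermonde matrix as $x\to\infty$. Solving the system gives
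$$nh(\beta_i)\leq\sum_th(a_{n+t})+O(\log n)=o(n).$$
By Kronecker's theorem, each $\beta_i$ is a root of unity. Also $E_N$ takes values in $K$ on $W_N$, so it equals each of its conjugates over $K$. Hence the set of the $\beta_i$ is $\Gal(\Qbar/K)$-stable.

\medskip
\emph{Step 5: conclusion.}
By Lemma~\ref{lem:equi} and \eqref{eq:delta}, the arc $I$ contains $O(\lambda/\delta)$ of the points $1/\beta_i$. So it has a subarc $I'$ of measure at least $c_2\delta$ containing none of them. Here $c_2>0$ is absolute and does not depend on $c_1$, and we choose $c_1<c_2$.

Let $Q$ be a common denominator of the $R_i$. The series $\sum Q(n)R(n)z^n$ is rational, with poles only at the $1/\beta_i$. Thus $\sum Q(n)(a_n-R(n))z^n$ is regular on $I'$, and its coefficients vanish outside $Z$. By \eqref{eq:Z} and Corollary~\ref{cor:fabry}, the sequence $a_n-R(n)$ is negligible.\qed

\subsection{Proof of Theorem~\ref{thm:threshold}(a)}
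Note that $\gamma\leq1/2$. Take $\theta_0$ from Proposition~\ref{prop:predict} for $f_1,\ldots,f_M$. The function $\phi(t)=t\log(2e/(\rho t))$ is increasing on $(0,1]$ and tends to $0$ at $0$. Since $\rho=c\gamma^4$, the hypothesis on $M$ gives the first of the inequalities
\begin{equation}\label{eq:Mtheta}
2d\phi(2/M)<\gamma^2,\qquad2d\phi(\theta)<\gamma^2\theta_0,
\end{equation}
provided that $C$ is large. We fix $\theta\in(0,\theta_0)$ so that the second holds too.

Let $N$ be large, and put $L=\lfloor\theta N\rfloor$ and $k=\lceil2L/M\rceil\leq L$. For $y\geq k$ put $B(y)=(ey/k)^k$, so that $\sum_{j\leq k}\binom yj\leq B(y)$. Consider
$$P_i(x)=\sum_{j<k}\alpha_{ij}\binom{x-N}j,\qquad b_n=\sum_{i=1}^MP_i(n)a_{i,n}.$$
We impose $b_n=0$ for $n\in[N,N+L)\setminus S$, and multiply the $n$th equation by $\prod_i\den(a_{i,n})=e^{o(N)}$. Siegel's lemma gives a non-zero solution $(\alpha_{ij})$ in $\cO_K$ whose conjugates have modulus at most $e^{o(N)}B(L)$.

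We claim that, if $N$ is large enough, then $b_n=0$ for all $n\geq N$ outside $S$. Suppose that $n$ is the least counterexample, and put $y=n-N\geq L$. The denominator of $b_n$ is $e^{o(n)}$, and its conjugates have modulus at most $e^{o(n)}B(y)^2$. Hence
\begin{equation}\label{eq:lower}
|b_n|\geq e^{-o(n)}B(y)^{-2(d-1)}.
\end{equation}
Here and below, $o(n)/n$ tends to $0$ as $N\to\infty$, uniformly for $n\geq N$.

Put $\ell=\min(y,\lfloor\theta_0n\rfloor)$, so that $\ell\geq\theta n/3$. Take $u_0,\ldots,u_\ell$ from Proposition~\ref{prop:predict}, with $\theta/3$ in place of $\theta$. By (i) and the minimality of $n$, we have $b_n=\sum_tu_tb_{n-\ell+t}$. We expand
$$\binom{n-\ell+t-N}{j}=\sum_{j'\leq j}\binom{y-\ell}{j-j'}\binom t{j'}$$
and apply (ii) to each term. This gives
\begin{equation}\label{eq:upper}
|b_n|\leq B(y)^2(2/\rho)^ke^{-\gamma^2\ell+o(n)}.
\end{equation}
Comparing \eqref{eq:lower} and \eqref{eq:upper}, we find
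$$\gamma^2\ell\leq2dk\log\frac{2ey}{\rho k}+o(n).$$
If $\ell=y$, we divide by $y$ and get $\gamma^2\leq2d\phi(k/y)+o(1)\leq2d\phi(2/M)+o(1)$. Otherwise we use $y\leq n$, divide by $n$, and get $\gamma^2\theta_0\leq2d\phi(k/n)+o(1)\leq2d\phi(\theta)+o(1)$. Both contradict \eqref{eq:Mtheta}, so the claim holds. Finally, $(b_n)$ is negligible by Corollary~\ref{cor:fabry}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
We use two classical results. The first is Hadamard's multiplication theorem \cite{Bie}. If two series converge in the unit disk and are regular on the unit circle outside closed arcs $A_1$ and $A_2$, then their coefficientwise product is regular outside $A_1A_2$. The second is Hilbert's irreducibility theorem \cite[Chapter~3]{Ser}. If $G\in K(x)[Y]$ is irreducible of degree at least $2$, then the $n\in\N$ for which $G(n,Y)$ has a root in $K$ form a set of density zero.

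Put $\mu=1-D$, and let $I_0$ be the complement of $\{\e(t):\ |t|\leq\mu/4\}$ in the unit circle. Then $|I_0|=D+\mu/2$. Let $M$ be the least integer allowed in Theorem~\ref{thm:threshold}(a) for $\gamma=\mu/4$. Define
$$H=\lceil8M/\mu\rceil,\qquad\varepsilon=\varepsilon(d,D)=\mu/(4MH).$$
Suppose that $|I|>1-\varepsilon$, and let $\e(\xi)$ be the centre of the complement of $I$. By Dirichlet's theorem there is $1\leq q\leq H$ such that $q\xi$ is within $1/H$ of an integer. We have $M/H+MH\varepsilon/2\leq\mu/4$. So Hadamard's theorem shows that the series $\sum_na_n^{qj}z^n$, $0\leq j<M$, are all regular on $I_0$. They are also $K$-arithmetic outside $S$.

By Theorem~\ref{thm:threshold}(a), there is a non-zero $P\in K[x,Y]$ with $\deg_YP<M$ such that $P(n,a_n^q)=0$ for all large $n\notin S$. Let $U_1^q,\ldots,U_r^q$ be the distinct $q$th powers of the roots of $P(x,Y^q)$ in $K(x)$, where $U_i\in K(x)$. Then $r<M$. Let $Q\in K[x]$ be a common denominator of the $U_i^q$, and put
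$$b_n=Q(n)^r\prod_{i=1}^r\bigl(a_n^q-U_i(n)^q\bigr).$$
Apply Hilbert's theorem to the non-linear irreducible factors of $P(x,Y^q)$. It shows that $b_n=0$ outside the union of $S$ and a set of density zero; in particular $r\geq1$. Since $r<M$, the series $\sum b_nz^n$ is regular on $I_0$. Hence $(b_n)$ is negligible by Corollary~\ref{cor:fabry}.

For each large $n$, let $a_n'$ be a number closest to $a_n$ among the $\zeta U_i(n)$ with $\zeta^q=1$ and $1\leq i\leq r$. Then $a_n-a_n'$ is negligible. So $\sum a_n'z^n$ is regular on $I$, and it is $K(\e(1/q))$-arithmetic outside the empty set. By part (a) with $D=0$, it is of rational type, and therefore so is $f$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}
\emph{Step 1: $f$ has finitely many singular points on the unit circle.}
Put $\gamma=(|I|-D)/4$, and take $M$ as in Theorem~\ref{thm:threshold}(a). By rigidity there is $t\in\N$ with $M\Dm(S\triangle(S+t))\leq2\gamma$. Then $S'=\N_0\cap\bigcup_{i=0}^{M-1}(S-it)$ satisfies $\Dm(S')+2\gamma\leq|I|$. The series $\sum_na_{n+it}z^n$, $0\leq i<M$, are regular on $I$ and $K$-arithmetic outside $S'$. So $\sum_iP_i(n)a_{n+it}$ is negligible for some polynomials $P_i$, not all zero. This means that
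$$\sum_{i=0}^{M-1}z^{-it}P_i(\Theta-it)f$$
continues holomorphically to a neighbourhood of the unit circle. The differential operator here is non-zero. Therefore $f$ is regular at every point of the circle at which the leading coefficient of the operator does not vanish.

\medskip
\emph{Step 2: the good residue classes.}
Fix $D_1$ with $D/|I|<D_1<1$, and let $\xi_1,\ldots,\xi_r$ be the singular points of $f$ on the circle. By simultaneous approximation there is $q\in\N$ such that all the $\xi_j^q$ lie in a closed arc of measure less than $\varepsilon(d,D_1)$. For $0\leq c<q$ put $f_c(w)=\sum_ka_{qk+c}w^k$. With $\zeta=\e(1/q)$ we have
$$z^cf_c(z^q)=\frac1q\sum_{j=0}^{q-1}\zeta^{-jc}f(\zeta^jz).$$
So $f_c$ is regular on the circle away from the $\xi_j^q$.

Call the class $c$ \emph{bad} if $S$ has relative density greater than $D_1$ in it, and \emph{good} otherwise. The number $b$ of bad classes satisfies $b/q\leq D/D_1<|I|$. For good $c$, part (b) shows that $f_c$ is of rational type.

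\medskip
\emph{Step 3: the bad residue classes.}
Let $\cR$ be the ring of functions in $\Qbar(z)$ whose finite poles are roots of unity. By Step 2 there is a non-zero $Q\in\Qbar[x]$ such that
$$Q(\Theta)f=G+G_0+\sum_{c\ \mathrm{bad}}g_c,\qquad g_c(z)=\sum_{n\equiv c\bmod q}Q(n)a_nz^n,$$
where $G\in\cR$ and $G_0$ is holomorphic on the closed unit disk.

Let $|z_0|=1$. Since $b/q<|I|$, there are $b$ consecutive integers $j$ with $\zeta^jz_0\in I$. For each of them, the function
$$G(\zeta^jz)+\sum_{c\ \mathrm{bad}}\zeta^{jc}g_c(z)$$
is regular at $z_0$. The $b\times b$ matrix $(\zeta^{jc})$ has algebraic entries, and it is invertible by Vandermonde's formula. So each $g_c$ is the sum of an element of $\cR$ and a function regular at $z_0$.

This holds at every point $z_0$ of the circle. Hence $g_c$ is meromorphic on the closed unit disk, and its finitely many principal parts belong to $\cR$. Consequently $Q(\Theta)f$ is the sum of an element of $\cR$ and a series with negligible coefficients. Dividing the $n$th coefficient by $Q(n)$ shows that $f$ is of rational type.\qed

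\subsection{Proof of Theorem~\ref{thm:threshold}(b) and (c)}
For (b), we may assume after a rotation that $I$ is centred at $-1$. Let $n\notin S$ be large and put $\ell=\lfloor n/4\rfloor$. Take $\Phi$ from Lemma~\ref{lem:trig} with $X=\N_0\setminus S$ and $W=[n-\ell,n+\ell]$. Define
$$w_n(z)=\binom{2\ell}{\ell}^{-1}\sum_{|j|\leq\ell}\binom{2\ell}{\ell+j}\Phi(n+j)z^{n+j}.$$
For the finitely many small $n\notin S$, put $w_n=z^n$. Each $w_n$ is the sum of $z^n$ and terms with exponents in $S$, and its coefficients have modulus at most $e^{o(n)}$. Thus $f=\sum_{n\notin S}a_nw_n$ converges in the unit disk and has the prescribed coefficients outside $S$.

Put $\Omega(z)=(1+z)^2/(4z)$. Expanding $\Phi$ gives
$$|w_n(z)|\leq e^{o(n)}|z|^n\max_\nu|\Omega(\e(\nu)z)|^\ell,\qquad|\nu|\leq(1-D)/2+o(1).$$
Let $z_0=\e(t_0)\in I$, with $|t_0-1/2|<D/2$. For large $n$ the points $\e(\nu)z_0$ stay a fixed distance away from $1$. On the unit circle, $|\Omega|<1$ except at $1$. So $w_n$ is uniformly negligible on a neighbourhood of $z_0$, and $f$ is regular at $z_0$. This proves (b).

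For (c), it suffices to treat one field $K$ and one arc $I$. Indeed, there are countably many number fields, and every arc of measure greater than $D$ contains such an arc whose endpoints are roots of unity. Fix $D'\in(D,|I|)$. We generate $S$ in two stages: first choose a random set $S'$ with parameter $D'$, and then keep each of its elements independently with probability $D/D'$. The event that the assertion fails is the projection of a Borel set, hence measurable. We may therefore condition on $S'$, which almost surely has density $D'$.

Consider the series that are regular on $I$ and $K$-arithmetic outside $S'$. Call two of them equivalent if their coefficients differ by a negligible sequence. By Theorem~\ref{thm:threshold}(a), there is a finite maximal family of such series with no non-trivial negligible $K[n]$-linear combination of coefficient sequences. Every other coefficient sequence is then, up to a negligible sequence, a $K(n)$-linear combination of those in the family. So there are only countably many equivalence classes.

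Fix a class that is not of rational type, a representative $\sum a_nz^n$, and a rational number $\kappa>0$. Put
$$h_\kappa(n)=\min\{h(\alpha):\ \alpha\in K,\ |\alpha-a_n|\leq e^{-\kappa n}\},$$
with $\min\emptyset=\infty$. If $h_\kappa(n)=o(n)$, then the class would be of rational type by Theorem~\ref{thm:main}(a) with $S=\emptyset$. So there are $\epsilon>0$ and an infinite set $Y$ on which $h_\kappa(n)\geq\epsilon n$. Almost surely $Y\setminus S$ is infinite. In that event, no series $\sum a_n'z^n$ with $|a_n'-a_n|\leq e^{-\kappa n}$ for large $n$ is $K$-arithmetic outside $S$.

There are countably many choices of the class and of $\kappa$. Moreover, every series that is $K$-arithmetic outside $S$ is $K$-arithmetic outside $S'$. This proves (c).\qed

\section{An application to the exceptional sets in the criterion of Bell, Gunn, Nguyen, and Saunders}\label{sec:app}

Call $S\subseteq\N$ \emph{admissible} if the conclusion of Theorem~\ref{thm:BGNS} holds for every number field $K$ and every $f\in K[[z]]$ that satisfies \eqref{eq:lcm} and whose conjugates converge in the open unit disk. A set with finite complement is trivially admissible. The other admissible sets are described as follows.

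\begin{theorem}\label{thm:admissible}
A set $S\subseteq\N$ with infinite complement is admissible if and only if both of the following hold:
\begin{itemize}
\item[(i)] $S$ has density zero;
\item[(ii)] for every infinite arithmetic progression $\cA\subseteq\N$ and all $u\in\N$ and $v\in\Z$,
$$\limsup_{n\to\infty}\frac1n\log\lcm\{uk+v:\ k\in\cA\setminus S,\ |v|<k\leq n\}>0.$$
\end{itemize}
\end{theorem}

The necessity of (i) is related to P\'olya's converse of the gap theorem \cite{Pol42}. A series supported on $S$ is of no use here, however, since it satisfies the conclusion of Theorem~\ref{thm:BGNS} with $b_n=0$. We instead use the coefficients on $S$ to smooth out a jump from $0$ to $1$.

\begin{lemma}\label{lem:step}
Let $X$ be a set of $m+1\geq2$ integers in $[N,2N]$. There are $s_0\in X$ and rational numbers $c_s=O(N^2)$ such that
$$g(z)=\frac{z^{s_0}}{1-z}-\sum_{s\in X\setminus\{s_0\}}c_sz^s$$
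has a zero of order at least $m$ at $z=-1$.
\end{lemma}
\begin{proof}
Put $\Pi(s)=\prod_{s'\in X\setminus\{s\}}|s-s'|$, and choose $s_0\in X$ with $\Pi(s_0)$ minimal. Let $L_s$ be the Lagrange basis polynomials for the nodes $X\setminus\{s_0\}$. Then $|L_s(s_0)|=\Pi(s_0)/\Pi(s)\leq1$. Let $(-1)^sc_s$ be the value of $L_s(\Theta)\bigl(z^{s_0}/(1-z)\bigr)$ at $z=-1$. Then $L_s(\Theta)g$ vanishes at $-1$ for every $s$. As the $L_s$ span the polynomials of degree less than $m$, the function $g$ has the required zero.

For small $t$ we have
$$\frac{e^{s_0t}}{1+e^t}=\frac12\int_{\R}e^{t(s_0-1/2+iy)}\frac{dy}{\cosh\pi y}.$$
Substituting $z=-e^t$ therefore gives
$$|c_s|\leq\frac12\int_{\R}|L_s(s_0-\tfrac12+iy)|\frac{dy}{\cosh\pi y}.$$
Comparing linear factors, we have $|L_s(s_0-\frac12)|\leq|L_s(s_0)|\prod_{j=1}^N(1+1/j)\leq N+1$. The distances from $s_0-\frac12$ to the nodes have the form $j+\frac12$ with $0\leq j\leq N$, and each occurs at most twice. By the product formula for $\cosh$,
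$$\left|\frac{L_s(s_0-\frac12+iy)}{L_s(s_0-\frac12)}\right|\leq\prod_{j=0}^N\Bigl(1+\frac{y^2}{(j+\frac12)^2}\Bigr)\leq\frac{\cosh\pi y}{1+y^2/(N+\frac32)^2}.$$
Integration gives $c_s=O(N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
\emph{Necessity of (i).} Suppose that $S$ has positive upper density. There are $\delta>0$ and integers $N_1<N_2<\cdots$ with $|S\cap[N_j,2N_j]|\geq\delta N_j+1$. We may assume that each interval $(2N_j,N_{j+1})$ contains an integer $n_j\notin S$. Let $g_j$ be given by Lemma~\ref{lem:step} for $X=S\cap[N_j,2N_j]$.

On $|z+1|\leq1$ we have $|g_j|=O(N_j^34^{N_j})$. By the Schwarz lemma, there is $r>0$ depending only on $\delta$ such that $|g_j|=O(2^{-N_j})$ on $|z+1|\leq r$. For any choice of $\epsilon_j\in\{0,1\}$, the series $f=\sum\epsilon_jg_j$ is therefore regular at $-1$. Its coefficients are rational numbers of size $O(n^2)$, and they are integers outside $S$. The coefficient of $z^{n_j}$ is $\epsilon_1+\cdots+\epsilon_j$. So we obtain uncountably many different sequences outside $S$, whereas $\Q(z)$ is countable. Hence $S$ is not admissible.

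\emph{Necessity of (ii).} Suppose that (i) holds and that (ii) fails for $\cA$, $u$, $v$. The series
$$f(z)=\sum_{k\in\cA,\ k>|v|}\frac{z^k}{uk+v}$$
satisfies \eqref{eq:lcm}. It has no natural boundary, because $(u\Theta+v)f$ is rational. Its denominators are unbounded on the infinite set $\cA\setminus S$, while the $b_n$ in Theorem~\ref{thm:BGNS} have bounded denominators. Hence $S$ is not admissible.

\emph{Sufficiency.} Assume (i) and (ii). Let $f$ be as in the definition of admissibility, and suppose that it is regular on some arc. By Theorem~\ref{thm:main}(a) with $D=0$, there is $q\in\N$ such that on each residue class $\cA$ modulo $q$ we have $a_k=U(k)$ for all large $k\in\cA\setminus S$, where $U\in\Qbar(x)$ depends on $\cA$. In fact $U\in K(x)$, since $U$ takes values in $K$ at infinitely many integers. If every $U$ is a polynomial, we obtain $\sum b_nz^n$ after changing finitely many terms.

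Suppose then that some $U$ has a finite pole, and let $B\in\Z[x]$ be the primitive minimal polynomial of that pole. As in \cite[Lemma~3.1]{BGNS}, write $U=A_1/A_2$ with $A_1,A_2\in\cO_K[x]$ coprime over $K$. Then $B$ divides the norm of $A_2$ in $\Z[x]$. So if a prime $p$ divides $B(k)$, then some prime ideal above $p$ divides $A_2(k)$. Apart from finitely many $p$, this ideal does not divide $A_1(k)$, and so $p\mid\den(U(k))$. Put $\cK_n=(\cA\setminus S)\cap[k_0,n]$, where $k_0$ is a large constant. By \eqref{eq:lcm},
\begin{equation}\label{eq:radical}
\sum_{p\,\mid\,\prod_{k\in\cK_n}B(k)}\log p=o(n).
\end{equation}
If $B(x)=ux+v$, then the logarithm of the least common multiple in (ii) exceeds this sum by at most $O(\sqrt n\log n)$. This contradicts (ii).

Now let $\deg B\geq2$. We use Chebyshev's argument. By (i),
\begin{equation}\label{eq:cheb}
\sum_{k\in\cK_n}\log|B(k)|=(\deg B+o(1))\frac nq\log n.
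\end{equation}
Let $\varrho(a)$ be the number of roots of $B$ modulo $a$. The numbers $\varrho(p^j)$ are bounded, by Hensel's lemma. The prime ideal theorem gives $\sum_{p\leq n}\varrho(p)(\log p)/p\sim\log n$. The number of $k\in\cK_n$ with $p^j\mid B(k)$ is $O(n/p^j+1)$, and it is at most $\varrho(p)(n/(qp)+1)$ when $j=1$ and $p\nmid q$. Only powers $p^j\leq n^{O(1)}$ occur. So the primes $p\leq n$ contribute at most $(1+o(1))(n/q)\log n$ to \eqref{eq:cheb}. A prime $p>n$ divides $B(k)$ for at most $\deg B$ values $k\in\cK_n$, each time to a bounded power. By \eqref{eq:radical}, these primes contribute $o(n)$. This contradicts \eqref{eq:cheb}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
For the first assertion, it suffices to show that the failure of (ii) forces
\begin{equation}\label{eq:infinity}
|S\cap[1,n]|\,\frac{\log n}{n}\longrightarrow\infty.
\end{equation}
Suppose that (ii) fails for $\cA=\{qj+b:\ j\in\N_0\}$, $u$, and $v$. For $k=qj+b$, write $uk+v=g(u'j+v')$ with $g\in\N$ and $\gcd(u',v')=1$. For $m\in\N$ coprime to $u'$, let $\cA_m$ be the set of $k\in\cA$ for which $u'j+v'=mp$ with $p>m$ prime. These sets are pairwise disjoint. By the prime number theorem in arithmetic progressions,
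$$|\cA_m\cap[1,n]|\sim\frac{u'}{q\varphi(u')m}\cdot\frac n{\log n}.$$
Distinct elements of $\cA_m$ give distinct primes $p$, and an integer of size $e^{o(n)}$ has $o(n/\log n)$ distinct prime factors. So all but $o(n/\log n)$ elements of $\cA_m\cap[1,n]$ lie in $S$. The sum of $1/m$ over $m$ coprime to $u'$ diverges, and \eqref{eq:infinity} follows.

For the second assertion, we may assume that $\omega(n)\leq\sqrt{\log n}$ for large $n$. Choose $x_1<x_2<\cdots$ growing so fast that $|\{m:\ x_m\leq n\}|\leq\omega(n)/2$ for large $n$, and put
$$S=\{mp:\ m\in\N,\ p\ \text{prime},\ p\geq x_m\}.$$
Then $|S\cap[1,n]|\leq\omega(n)n/\log n$ for large $n$. Fix $M\in\N$. When $n$ is large, no integer in $[1,n]\setminus S$ has a prime factor greater than $n/M$. Hence
$$\log\lcm([1,n]\setminus S)\leq(1+o(1))\,n/M.$$
As $M$ is arbitrary, (ii) fails for $\cA=\N$, $u=1$, $v=0$. So $S$ is not admissible.
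\end{proof}

\end{document}
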